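\documentclass[abstract=true, DIV=14, parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\clip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Non-adaptive Bellman-Ford:\\ the second-order term, sparse graphs, and randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-adaptive shortest path algorithm commits to a sequence of edge-relaxations before it sees the weights. Yen's version of Bellman-Ford uses at most $\lceil n/2\rceil m$ relaxations in a graph with $n$ vertices and $m$ edges. Hu and Kozma proved that the complete graph requires $(\frac12-o(1))n^3$, with an error term of $O(n^{11/4+\eps})$. We show that it requires $\frac12n^3-O(n^2\log^5n)$, which determines the second-order term up to a polylogarithmic factor. To this end we prove that a word containing all permutations of $n$ letters as subsequences has length at least $n^2-O(n\log^5 n)$, improving the 1976 bound of Kleitman and Kwiatkowski. We also show that Yen's constant is optimal far beyond the complete graph: the worst case is $(\frac12-o(1))mn$ whenever $m/n\to\infty$.

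For randomized algorithms we prove a lower bound of $\Omega(mn)$ for all $m\ge n$, answering a question of Eppstein. On the complete graph we raise the randomized lower bound from $(\frac1{12}-o(1))n^3$ to $(\frac14-o(1))n^3$. Finally, we show that the constant $\frac13$ of Bannister and Eppstein is not optimal, by giving an algorithm with fewer than $0.3309\,n^3$ relaxations.
\end{abstract}

\section{Introduction}

The Bellman-Ford algorithm~\cite{Bellman,Ford} finds the distances from a source $s$ in a weighted directed graph without negative cycles. It stores an estimate $d(v)$ for each vertex, initially $0$ at $s$ and $+\infty$ elsewhere. Its only operation is to \emph{relax} an edge $(u,v)$, that is, to replace $d(v)$ by $\min\{d(v),d(u)+w(u,v)\}$. An algorithm of this kind is \emph{non-adaptive} if its sequence of relaxations may depend on the graph but not on the weights. The sequence is \emph{valid} if it yields the correct distances for all weights.

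Validity is a purely combinatorial property: it holds exactly when the edges of each simple path from $s$ occur, in order, as a subsequence. The condition is sufficient because correct estimates propagate along a shortest path. It is necessary because a given path becomes the unique shortest path to its endpoint if its edges have weight $0$ and all others have weight $1$.

Yen~\cite{Yen} orders the vertices and alternates two sweeps, one through the edges going up in the order and one through the edges going down. Each sweep handles a whole monotone run of a path, so $\lceil n/2\rceil m$ relaxations suffice for $n$ vertices and $m$ edges. Bannister and Eppstein~\cite{BE} showed that with a random order, $(\frac13+o(1))n^3$ relaxations succeed on the complete graph with high probability.

Eppstein~\cite{Eppstein} gave lower bounds of $(\frac16-o(1))n^3$ for deterministic and $(\frac1{12}-o(1))n^3$ for randomized algorithms on the complete graph. For general $m$ he proved $\Omega(mn/\log n)$, and $\Omega(mn)$ when $m\ge n^{1+\eps}$, and he asked whether the logarithm can be removed. Hu and Kozma~\cite{HK} then proved that the deterministic constant for the complete graph is $\frac12$. Their argument gives $\frac12n^3-O(n^{11/4+\eps})$ for every $\eps>0$. They left open the gaps for sparse graphs and for randomized algorithms.

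\paragraph{Our results.}
We strengthen the theorem of Hu and Kozma in two directions. First (\S\,\ref{sec:complete}), the complete graph requires $\frac12n^3-O(n^2\log^5n)$ relaxations, while Yen's method uses $\frac12n^3-\Omega(n^2)$. Thus at most $O(\log^5n)$ of Yen's roughly $n$ sweeps can be saved. Second (\S\,\ref{sec:sparse}), the constant $\frac12$ is optimal at every density with $m/n\to\infty$, however slowly. Indeed, the lower bound $(\frac12-o(1))mn$ holds for \emph{every} regular graph whose non-trivial eigenvalues are negligible compared to its degree.

In \S\,\ref{sec:random} we turn to randomized algorithms. We prove an $\Omega(mn)$ lower bound for all $m\ge n$. This settles Eppstein's question, for deterministic and randomized algorithms alike. For the complete graph we narrow the range of the optimal constant from $[\frac1{12},\frac13]$ to $[\frac14,0.3309]$. The new upper bound is a small gain numerically, but it shows that randomly ordering the vertices in Yen's method is not the best use of randomness.

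\paragraph{Further related work.}
Let $c_n$ be the length of the shortest word containing every permutation of $n$ letters as a subsequence; see~\cite{EV} for the history of this problem. The best upper bound we know of is $c_n\le n^2-(\frac52-o(1))n$, due to Tan~\cite{Tan}. The lower bound $c_n\ge n^2-O(n^{7/4+\eps})$ of Kleitman and Kwiatkowski~\cite{KK} is the source of the error term in~\cite{HK}, and to our knowledge it had not been improved. Our first result rests on lowering this error to $O(n\log^5n)$. Hunter~\cite{Hunter} studied the analogous question for a random permutation, and we use his theorem in \S\,\ref{sec:randcomplete}.

Outside the non-adaptive model, Fineman~\cite{Fineman} broke the $O(mn)$ barrier for real weights, and almost-linear time has since been reached~\cite{HLLZ}. Cubic lower bounds for certain adaptive relaxation algorithms appear in~\cite{Atalig}.

\section{Deterministic lower bound for the complete graph}\label{sec:complete}

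Graphs are directed unless stated otherwise, with no loops or parallel edges. Logarithms are to base $2$. A word \emph{contains} another if it has it as a subsequence, and a \emph{factor} is a contiguous part of a word. We write $|W|_a$ for the number of occurrences of the letter $a$ in $W$. For a function $f$ and a set $X$ we put $f(X)=\sum_{a\in X}f(a)$. A \emph{matching} is a set of vertex-disjoint edges, and $S_F$ is the subsequence of $S$ formed by the entries in $F$.

\begin{theorem}\label{thm:complete}
The shortest valid relaxation sequence for the complete graph on $n$ vertices has length at least $\frac12n^3-O(n^2\log^5n)$ and at most $\frac12n^3-2n^2+O(n)$.
\end{theorem}

The main work is to prove the following bound.

\begin{theorem}\label{thm:perm}
$c_n\ge n^2-O(n\log^5n)$.
\end{theorem}

Theorem~\ref{thm:complete} follows by the reduction of Hu and Kozma~\cite{HK}. Take a $1$-factorization of the complete undirected graph on $n-1$ or $n-2$ vertices other than $s$, and orient each factor in both directions. This gives $2n-6$ pairwise disjoint matchings of size $k=\lfloor (n-2)/2\rfloor$. Every ordering of such a matching $F$ extends to a simple path from $s$. So a valid $S$ has $|S_F|\ge c_k$, and $|S|\ge(2n-6)c_k$. For the upper bound, relax the $n-1$ edges leaving $s$, and then perform $n-1$ alternating sweeps of $\binom{n-1}2$ edges each on the other vertices.

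We prove Theorem~\ref{thm:perm} in three steps. Suppose each letter has a price, and we want a cheap sequence that is not contained in a given word. Repeating a letter $a$ once more than it occurs will do, but we need \emph{distinct} letters. In \S\,\ref{sec:relay} and \S\,\ref{sec:cover} we show that, given enough letters, distinctness costs only an additive constant. In \S\,\ref{sec:induction} we use this in an induction on $n$.

\subsection{Relays}\label{sec:relay}

An \emph{instance with $K$ rounds} consists of a finite set $A$ and, for $1\le j\le K$, a linear order $<_j$ on $A$ and a cost function $\phi_j\colon A\to\mathbb R$. For $B\subseteq A$ and $a\in A$ define
\[
V^B(a)=\min\ \sum_{j=1}^K\bigl(\phi_j(a_j)+[a_j>_j a_{j-1}]\bigr).
\]
Here $a_0=a$, and the minimum is over sequences $a_1,\dots,a_K$ of distinct elements of $B$, which may include $a$. The bracket is $1$ if the condition holds and $0$ otherwise, and $\min\emptyset=+\infty$. One may think of a relay race in which nobody runs twice, and handing over to a runner who is ahead costs $1$. Clearly $V^B$ can only increase when $B$ shrinks, and
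\begin{equation}\label{eq:lip}
V^B(a)\le V^B(b)+[b>_1a].
\end{equation}
Let $\Phi(a)=\sum_j\phi_j(a)$ be the cost of letting $a$ run alone. Write $\clip x=\min\{1,\max\{0,x\}\}$; this function is monotone and subadditive.

\begin{lemma}\label{lem:relay}
If $K\ge4$ is a power of two, then $\sum_{a\in A}\clip{V^A(a)-\Phi(a)}\le 41K\log^3K$.
\end{lemma}

\begin{proof}
Let $\ell(k)$ be the supremum of the sum over all instances with $k$ rounds. Taking $a_1=a$ shows that $\ell(1)=0$. We prove that for every integer $\lambda\ge2$,
\begin{equation}\label{eq:rec}
\ell(2k)\le\Bigl(1+\frac1\lambda\Bigr)\Bigl(\Bigl(2+\frac4\lambda\Bigr)\ell(k)+4\lambda^2k\Bigr).
\end{equation}
This gives $\ell(2k)/(2k)\le e^{3/\lambda}(\ell(k)/k+2\lambda^2)$. Applying it $\log K$ times with $\lambda=\log K$ yields $\ell(K)/K\le2e^3\log^3K$, as required.

Fix an instance with $2k$ rounds. Put $\ell=\ell(k)$, $z(a)=\clip{V^A(a)-\Phi(a)}$ and $h=\lambda(\lambda+1)k$. Let $V_2^B$ and $\Phi_2$ refer to the instance formed by the last $k$ rounds, and set $r^B(a)=\clip{V_2^B(a)-\Phi_2(a)}$. Then $0\le r^B(B)\le\ell$ for every $B\subseteq A$.

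\emph{A stable subset.} We first pass to a subset on which the last $k$ rounds are insensitive to the loss of further elements. Fix $B\subseteq A$ maximizing $r^B(B)+\lambda z(B)$. Write $r=r^B$ and $g=r+\lambda z$, so that $0\le g\le\lambda+1$. Comparing $B$ with $A$, and with $B\setminus X$ for $X\subseteq B$, gives
\begin{equation}\label{eq:stable}
z(A\setminus B)\le\frac\ell\lambda,\qquad\qquad \sum_{b\in B\setminus X}\bigl(r^{B\setminus X}(b)-r(b)\bigr)\le g(X).
\end{equation}
All terms of the last sum are non-negative. Let $D=\{b\in B: r(b)<1-1/\lambda\}$. Since $z\le1$,
\begin{equation}\label{eq:outside}
z(B\setminus D)\le\frac{\lambda}{\lambda-1}\,r(B\setminus D).
\end{equation}
We claim that
\begin{equation}\label{eq:inside}
z(D)\le\ell+\frac kh\,g(D)+2(h+k)+r(D).
\end{equation}
This is trivial if $|D|<h+k$, so assume otherwise. Put $u(b)=\Phi_2(b)+r(b)$. For $a\in D$, let $U(a)$ be the $(h+k)$-th smallest of the numbers $u(b)+[b>_{k+1}a]$, $b\in D$.

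\emph{The function $U$ bounds the cost of the last $k$ rounds.} Let $a\in D$, and let $X\subseteq D$ have size $k$. At least $h$ elements $b\in D\setminus X$ satisfy $u(b)+[b>_{k+1}a]\le U(a)$. By \eqref{eq:stable}, one of them has $r^{B\setminus X}(b)\le r(b)+g(X)/h$. The right side is less than $1$, because $g(X)/h\le1/\lambda$. Hence $V_2^{B\setminus X}(b)\le u(b)+g(X)/h$, and \eqref{eq:lip} gives
\begin{equation}\label{eq:second}
V_2^{B\setminus X}(a)\le U(a)+g(X)/h.
\end{equation}

\emph{The function $U$ is not much larger than $u$.} Let $\theta_0$ be the $(h+k)$-th smallest value of $u$ on $D$. Then $U\le\theta_0+1$, and fewer than $h+k$ elements have $u(a)<\theta_0$. For any other $a\in D$, the number $\clip{U(a)-u(a)}$ is at most the measure of the set of $\theta\in[\theta_0,\theta_0+1]$ with $u(a)\le\theta<U(a)$. For fixed $\theta$, such an $a$ must be among the first $h+k-1$ elements of $\{b\in D:u(b)\le\theta\}$ in the order $<_{k+1}$. Integrating over $\theta$, we get
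\begin{equation}\label{eq:shift}
\sum_{a\in D}\clip{U(a)-u(a)}\le2(h+k).
\end{equation}

\emph{The first $k$ rounds.} Restrict the first $k$ rounds to $D$. Add $g/h$ to each of the $k$ cost functions, and also add $U$ to the last one. Let $V_1$ and $\Phi_1$ refer to this instance, with all of $D$ available. By \eqref{eq:second}, the added costs pay for continuing any sequence through the last $k$ rounds without repetition. Thus $V^A(a)\le V_1(a)$ for $a\in D$, and so
\[
V^A(a)-\Phi(a)\le\bigl(V_1(a)-\Phi_1(a)\bigr)+\frac kh\,g(a)+\bigl(U(a)-u(a)\bigr)+r(a).
\]
Applying $\clip\cdot$, summing over $D$ and using \eqref{eq:shift} proves \eqref{eq:inside}.

Finally, add the first inequality of \eqref{eq:stable} to \eqref{eq:outside} and \eqref{eq:inside}. With $r(B)\le\ell$ and $g(D)\le\ell+\lambda z(A)$, we obtain
\[
z(A)\le\Bigl(2+\frac1\lambda+\frac1{\lambda-1}+\frac1{\lambda(\lambda+1)}\Bigr)\ell+\frac{z(A)}{\lambda+1}+2(h+k)
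\le\Bigl(2+\frac4\lambda\Bigr)\ell+\frac{z(A)}{\lambda+1}+4\lambda^2k .
\]
Rearranging gives \eqref{eq:rec}.
\end{proof}

\subsection{Cheap missing subsequences}\label{sec:cover}

Containment can be tested greedily: reading a letter moves a pointer to the next occurrence of that letter, or to $+\infty$ if there is none. The resulting position is monotone in the starting position.

\begin{lemma}\label{lem:cover}
There is an absolute constant $C_1$ with the following property. Let $I$ be a word and let $q\ge2$. Let $Y$ be a set of at least $C_1q\log^3q$ letters, with prices $y_a\in[\frac12,2]$ such that $y_a|I|_a\le q$ for all $a\in Y$. Then some sequence of distinct letters of $Y$, of total price at most $q+6$, is not contained in $I$.
\end{lemma}

\begin{proof}
Cut $I$ into \emph{cells} as follows. Suppose $i-1$ cells have been cut off, ending in the letters $z_1,\dots,z_{i-1}$. Cell $i$ is the shortest prefix of the rest of $I$ in which every letter of $Y\setminus\{z_1,\dots,z_{i-1}\}$ occurs, and $z_i$ is its last letter. Thus $z_i$ occurs in cell $i$ only at the end. Every letter of $Y$ occurs at most $2q$ times in $I$. So after $t\le2q$ cells, the rest of $I$ misses some letter $z_{t+1}\in Y\setminus\{z_1,\dots,z_t\}$. If $t=0$, this letter alone proves the lemma.

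Otherwise let $A=Y\setminus\{z_1,\dots,z_{t+1}\}$. Append the letters of $A$ to the rest of $I$, and call the result cell $t+1$. Now every letter of $A$ occurs in every cell. It suffices to find a sequence that is not contained in this extended word.

Assign the rounds $4i-3,\dots,4i$ to cell $i$, for $1\le i\le t$. For each $a\in A$ we define a word $w_j(a)$ for every round $j$. Suppose $a$ occurs $N$ times in cell $i$.
\begin{itemize}
\item If $N\le4$, the words for this cell are $4-N$ empty words followed by $N$ copies of $a$.
\item If $N\ge5$, they are three empty words followed by $z_ia$.
\end{itemize}
In both cases their total price is at most $Ny_a$. Reading them moves the pointer from the first $a$ in cell $i$ to the first $a$ in cell $i+1$, and it leaves cell $i$ only in the fourth round.

Let $p_0(a)$ be the position of the first $a$, and let $p_j(a)$ be the position reached from there by reading $w_1(a)\cdots w_j(a)$. This position always holds an $a$, and $p_{j-1}(a)$ lies in cell $\lceil j/4\rceil$. Let $<_j$ order $A$ by increasing $p_{j-1}$, and let $\phi_j(a)$ be half the price of $w_j(a)$. Add rounds with zero costs and arbitrary orders until the number of rounds is a power of two $K\le16q$. Then $\Phi(a)\le q/2$ for all $a\in A$.

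For large $C_1$ we have $|A|>41K\log^3K$, so Lemma~\ref{lem:relay} gives an $a$ with $V^A(a)<q/2+1$. Let $a_1,\dots,a_K$ attain this value. Form the sequence
\[
z_1\ w_1(a_1)\ w_2(a_2)\cdots w_{4t}(a_{4t})\ z_{t+1},
\]
and insert $z_{\lceil j/4\rceil}$ before $w_j(a_j)$ whenever $j\ge2$ and $a_j>_ja_{j-1}$. The total price is at most $2(q/2+1)+4=q+6$.

Read this sequence from the start of the word. By induction, the pointer is at least $p_{j-1}(a_j)$ before $w_j(a_j)$ and at least $p_j(a_j)$ after it. Indeed, if $j\ge2$ and $a_j<_ja_{j-1}$, then $p_{j-1}(a_j)<p_{j-1}(a_{j-1})$. In all other cases the preceding letter $z_{\lceil j/4\rceil}$ has moved the pointer at least to the end of cell $\lceil j/4\rceil$. The pointer therefore reaches cell $t+1$ before $z_{t+1}$ is read, and $z_{t+1}$ cannot be matched.

Only the letters $z_1,\dots,z_t$ can be repeated in the sequence. The sole purpose of $z_i$ is to ensure that the pointer has reached the end of cell $i$, and its first copy already does so. We may therefore delete all later copies.
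\end{proof}

\subsection{The induction}\label{sec:induction}

Let $C_2=96C_1$ and $Q=48C_2\log^4n$. We show that for every sufficiently large $n$ there is a $k$ with $1\le k\le n/2$ and
\begin{equation}\label{eq:goal}
\sqrt{c_n}\ \ge\ \sqrt{c_{n-k}}+\beta k,\qquad\text{where }\beta=1-Q/n.
\end{equation}
Since $k/n\le\ln\frac n{n-k}$, iterating \eqref{eq:goal} gives $n-\sqrt{c_n}=O(\log^5n)$, and Theorem~\ref{thm:perm} follows.

Suppose that \eqref{eq:goal} fails for every such $k$. Let $W$ be a shortest word containing all permutations of $n$ letters, and put $\rho=\sqrt{|W|}$. The elementary bounds $\binom{n+1}2\le c_n\le n^2$ give $n/2\le\rho\le n$. For $1\le k\le n/2$ and every real $\tau$, our assumption implies
\begin{equation}\label{eq:fail}
c_n-c_{n-k}<2\rho\beta k-\beta^2k^2\le2\beta k(\rho-\tau)+\tau^2.
\end{equation}
Let $t_a=|W|_a/\rho$. Deleting $a$ from $W$ shows that $|W|_a\le c_n-c_{n-1}$, so $t_a<2$ by \eqref{eq:fail}. Give $a$ the price $y_a=\max\{2-t_a,\frac12\}$. Then $y_a\in[\frac12,2]$ and $y_at_a\le1$.

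For a factor $I$ of $W$ define
\[
\tau(I)=|I|/\rho,\qquad\qquad \delta_a(I)=t_a\tau(I)-|I|_a .
\]
Thus $\delta_a(I)$ measures how far $a$ falls short of its proportional share of $I$. It is additive under concatenation, and
\begin{equation}\label{eq:delta}
\sum_a\delta_a(I)=0,\qquad\qquad y_a|I|_a\le\tau(I)-y_a\delta_a(I).
\end{equation}

\begin{lemma}\label{lem:delete}
Let $I$ be a factor of $W$ with $\tau=\tau(I)\le\rho/2$. Let $X$ be a set of $k\le n/2$ letters, each with $\delta_a(I)\ge-1$. If some ordering $\pi$ of $X$ is not contained in $I$, then $(1-\frac Q{2n})\,y(X)>\tau-4$.
\end{lemma}

\begin{proof}
Write $W=W_1IW_2$, and let $\Pi$ list each letter outside $X$ once. We claim that $W_1\Pi W_2$ contains every permutation $\sigma$ of the letters outside $X$. This is clear if $W_1$ contains $\sigma$. Otherwise write $\sigma=\sigma_1b\sigma_2$, where $\sigma_1$ is the longest prefix contained in $W_1$. In an embedding of $\sigma_1b\pi\sigma_2$ into $W$, the letter $b$ lies beyond $W_1$, so $\pi$ ends in $W_2$. Hence $W_2$ contains $\sigma_2$, and the claim follows.

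Put $\mu=\rho-\tau\ge n/4$. Each $a\in X$ occurs $t_a\mu+\delta_a(I)\ge t_a\mu-1$ times outside $I$. Deleting these occurrences from $W_1\Pi W_2$, we get
\[
c_n-c_{n-k}\ \ge\ \tau\rho+\sum_{a\in X}(t_a\mu-1)-n .
\]
Combine this with \eqref{eq:fail} and divide by $\mu$. Since $Q\ge4$ and $y_a\le2$,
\[
\tau-4<\sum_{a\in X}\Bigl(2\beta-t_a+\frac4n\Bigr)\le\sum_{a\in X}\Bigl(y_a-\frac Qn\Bigr)\le\Bigl(1-\frac Q{2n}\Bigr)y(X).\qedhere
\]
\end{proof}

Let $2^d$ be the largest power of two not exceeding $n/(C_2\log^4n)$, and let $I_0$ be the prefix of $W$ of length $2^dn$. Then $\tau_0=\tau(I_0)$ satisfies
\[
\frac{n}{2C_2\log^4n}\le\tau_0\le\frac{2n}{C_2\log^4n}.
\]
Halving $I_0$ repeatedly gives a binary tree of factors, whose leaves have length $n$. All sequences produced below have price $O(\tau_0)$, and hence fewer than $n/2$ letters, so Lemma~\ref{lem:delete} applies to them.

\emph{Few letters are very rare in any factor.} Call $a$ \emph{rare} in a factor $I$ of the tree if $\delta_a(I)\ge24$. This forces $\tau(I)\ge12$, so no letter is rare in a leaf. By \eqref{eq:delta}, a rare letter has $y_a|I|_a\le\tau(I)-10$. Suppose $I$ had at least $C_1\tau(I)\log^3n$ rare letters. Lemma~\ref{lem:cover} would give a missing sequence of them with price at most $\tau(I)-4$, contradicting Lemma~\ref{lem:delete}.

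Let $T_a$ be the number of factors of the tree in which $a$ is rare. Summing over the $d+1\le\log n$ levels gives
\[
\sum_aT_a\le C_1\tau_0\log^4n\le n/48 .
\]
Moreover, $\delta_a(I_0)\le24(T_a+1)$, by induction on the tree. Either $a$ is not rare at the root, and the bound is immediate, or it is, and we add the bounds for the two subtrees.

\emph{Most letters are frequent in $I_0$.} Let $Y=\{a:\delta_a(I_0)\ge-1\}$. By \eqref{eq:delta}, these letters have $y_a|I_0|_a\le\tau_0+2$. If $|Y|\ge C_1(\tau_0+2)\log^3n$, then Lemmas~\ref{lem:cover} and~\ref{lem:delete} give $(1-\frac Q{2n})(\tau_0+8)>\tau_0-4$. This is impossible, as $Q\tau_0/(2n)\ge12$. Hence $|Y|=o(n)$.

Combining the two facts, we obtain
\[
0=\sum_a\delta_a(I_0)\le-(n-|Y|)+24\sum_{a\in Y}(T_a+1)\le-\frac n2+25|Y|<0 .
\]
This contradiction proves \eqref{eq:goal}, and with it Theorems~\ref{thm:perm} and~\ref{thm:complete}.\qed

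\section{Deterministic lower bound for sparse graphs}\label{sec:sparse}

We now show that Yen's bound $\lceil n/2\rceil m$ has the right leading constant as soon as the average degree is large.

\begin{theorem}\label{thm:density}
For every $\eps>0$ there is a $C$ such that, whenever $Cn\le m\le n(n-1)$, there is a graph with $n$ vertices and $m$ edges for which every valid relaxation sequence has length at least $(\frac12-\eps)mn$.
\end{theorem}

In a sparse graph, most orderings of a matching do not extend to a path, so bounds on $c_n$ do not apply. We show that in an expander their conclusion holds nevertheless. Call a graph \emph{$b$-joined} if for any two sets $X,Y$ of at least $b$ vertices each, not necessarily disjoint, there is an edge from $X$ to $Y$.

\begin{theorem}\label{thm:joined}
For every $\eps>0$ there is an $\eta>0$ such that the following holds for large $n$. Let $G$ be an $\lceil\eta n\rceil$-joined graph on $n$ vertices, all reachable from $s$. Then $|S_F|\ge|F|^2-\eps n^2$ for every valid sequence $S$ and every matching $F$ of $G$.
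\end{theorem}

We first derive Theorem~\ref{thm:density}. Take $\eps\le1$ and $G$ as in Theorem~\ref{thm:joined}, with at most $\Delta$ edges incident to each vertex. By Vizing's theorem for multigraphs of multiplicity two~\cite{Vizing}, the edges split into $\Delta+2$ matchings. If $\Delta+2\le(2+\eps)m/n$, convexity gives
\begin{equation}\label{eq:vizing}
|S|\ \ge\ \frac{m^2}{\Delta+2}-(\Delta+2)\eps n^2\ \ge\ \Bigl(\frac12-4\eps\Bigr)mn .
\end{equation}

To construct $G$, start with the edges $(i,\pi(i))$ of $d=\lceil13/\eta^2\rceil$ independent random permutations $\pi$, omitting loops and duplicates. Two sets of size $\lceil\eta n\rceil$ have disjoint subsets of size at least $\eta n/3$. The probability that no edge goes from the first subset to the second is at most $e^{-d\eta^2n/9}<4^{-n}$. So some outcome is $\lceil\eta n\rceil$-joined.

Now add the missing edges of the form $(i,i+1)$, then those of the form $(i,i+2)$, and so on modulo $n$, until there are $m$ edges. If $m\ge(d+1)n$, the result contains a Hamiltonian cycle, and $\Delta\le2d+2\lceil m/n\rceil$. For large $C$, which also forces $n$ to be large, \eqref{eq:vizing} applies. Rescaling $\eps$ proves Theorem~\ref{thm:density}.

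The bound \eqref{eq:vizing} also applies to every $d$-regular undirected graph whose non-trivial eigenvalues are $o(d)$ in absolute value, with each edge taken in both directions. Such graphs are connected, have $d\to\infty$, and are $o(n)$-joined by the expander mixing lemma~\cite{HLW}.

To prove Theorem~\ref{thm:joined}, we build a path from segments of logarithmic length, each of which is missing from one piece of $S_F$. The segments are joined by much shorter links through a small reserve of vertices. Separating the edges that cause delay from those used for routing is an idea of Eppstein~\cite{Eppstein}. In our construction the routing uses only a negligible fraction of the vertices.

\subsection{Paths through prescribed sets}

The next lemma uses the standard device of removing a maximal non-expanding set; see, e.g.,~\cite{Krivelevich}. It also holds for graphs with loops.

\begin{lemma}\label{lem:paths}
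Let $D\ge4$ be an integer, and let $Q_1,\dots,Q_\ell$ be sets of at least $(2D+2)b$ vertices each in a $b$-joined graph.
\begin{enumerate}
\item[(a)] If $D^\ell\ge b$, then all but fewer than $b$ vertices $v$ reach at least $b$ different endpoints by walks $v,v_1,\dots,v_\ell$ with $v_j\in Q_j$.
\item[(b)] If $2^\ell\le b$, there is a simple path $v_1,\dots,v_\ell$ with $v_j\in Q_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N(\cdot)$ for the out-neighbourhood. Given a set $Q$ with $|Q|\ge(2D+1)b$, let $Z$ be a largest set with $|Z|\le2b$ and $|N(Z)\cap Q|\le D|Z|$. Then $|Z|<b$, since otherwise $Z$ and $Q\setminus N(Z)$ violate joinedness. By maximality, every set $Y$ disjoint from $Z$ with $|Y|\le b$ has $|N(Y)\cap Q|\ge D|Y|$.

Let $Q_0$ be the whole vertex set and put $Q'_\ell=Q_\ell$. For $j=\ell-1,\dots,0$, obtain $Q'_j$ from $Q_j$ by removing the set $Z$ that belongs to $Q=Q'_{j+1}$. A vertex of $Q_0'$ then reaches at least $\min\{D^j,b\}$ vertices of $Q'_j$ by walks through $Q_1',\dots,Q_j'$. This proves (a).

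For (b), let $Y_1$ consist of one vertex of $Q'_1$. Choose successively sets $Y_{j+1}\subseteq N(Y_j)\cap Q'_{j+1}$ of size $2^j$, each disjoint from all earlier ones. This is possible because $4\cdot2^{j-1}-(2^j-1)>2^j$. Trace a path backwards from any vertex of $Y_\ell$.
\end{proof}

\subsection{Missing subsequences with many choices}

We need a version of the Kleitman-Kwiatkowski bound that leaves linearly many options for each letter. Fix $0<\delta\le\frac12$. For a set $A$ of letters and a word $W$, define
\[
\Psi(A,W)=\sum_{a\in A}\frac1{|W|_a+\delta n},\qquad\text{and let}\qquad\gamma=\frac{\delta\log n}{16n}.
\]

\begin{lemma}\label{lem:step}
There is a $\sigma=\sigma(\delta)>0$ such that the following holds for large $n$. Suppose that $|W|_a\le n/\delta$ for all $a\in A$, and that $\Psi(A,W)\ge1+\delta$. Then there are a factorization $W=IW'$ and sets $Q_1,\dots,Q_\ell\subseteq A$ of size at least $\sigma n$, with $1\le\ell\le\frac14\log n$, such that for every choice of $a_j\in Q_j$:
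\begin{enumerate}
\item[(i)] $I$ does not contain $a_1\cdots a_\ell$;
\item[(ii)] if $W'$ is non-empty, then $\Psi(A,W')\ge\Psi(A,W)+\gamma$ and $\Psi(A\setminus\{a_1,\dots,a_\ell\},W')\ge\Psi(A,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a factorization $W=IW'$, let $w_a$ and $y_a$ be the terms of $a$ in $\Psi(A,W)$ and $\Psi(A,W')$. Both lie in $[\frac\delta{2n},\frac1{\delta n}]$, and
\[
\Gamma(I):=\Psi(A,W')-\Psi(A,W)=\sum_{a\in A}w_ay_a|I|_a .
\]
Let $I$ be the shortest prefix with $\Gamma(I)\ge\gamma$, or $I=W$ if there is none. Put $g=\max\{\Gamma(I),\gamma\}$. Extending $I$ by one letter changes $\Gamma$ by at most $(\delta n)^{-2}$, so $g\le2\gamma$.

The letters with $y_a|I|_a>g/(1+\delta/2)$ have total $w$-weight at most $1+\delta/2$. The other letters have weight at least $\delta/2$, so there are at least $\delta^2n/2$ of them. Let $\alpha=1+\delta/8$. By pigeonhole, a set $X$ of at least $\xi n$ of them, where $\xi=\xi(\delta)>0$, have their values $y_a$ in a common interval $[y,\alpha y]$ with $y\le1/(\delta n)$. Each letter of $X$ occurs in $I$ at most $K=g/((1+\delta/2)y)$ times.

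Restrict $I$ to $X$, and cut the result into $\ell$ blocks of length at most $|X|/\alpha$. For large $n$ we can do so with $1\le\ell\le\alpha^2K+1$. Let $Q_j$ be the set of letters of $X$ missing from block $j$. Then $|Q_j|\ge\sigma n$ for $\sigma=(1-1/\alpha)\xi$. By induction, $a_j$ can only be matched after block $j$, which proves (i).

Since $\alpha^3<1+\delta/2$ and $y=o(g)$, we have
\[
\sum_{j=1}^\ell y_{a_j}\le\alpha y(\alpha^2K+1)=\frac{\alpha^3g}{1+\delta/2}+\alpha y\le g .
\]
Each term is at least $\delta/(2n)$, so $\ell\le4\gamma n/\delta=\frac14\log n$. If $W'$ is non-empty, then $g=\Gamma(I)\ge\gamma$, and (ii) follows.
\end{proof}

\subsection{Assembling the path}

We now prove Theorem~\ref{thm:joined}. Assume $\eps\le1$, and let $\delta=\eps/6$. Take $\sigma$ from Lemma~\ref{lem:step}, and an integer $D$ with $\log D\ge100/\delta^3$. Choose $\eta$ so that $b=\lceil\eta n\rceil$ satisfies $(2D+4)b\le\min\{\sigma,\delta/2\}\,n$ for large $n$. Let $h=\lceil\log n/\log D\rceil$.

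\paragraph{Links.}
Let $R$ be a set of at least $\delta n/2$ vertices. Call $v$ an \emph{exit} for $R$ if it reaches at least $b$ endpoints by walks $v,v_1,\dots,v_h$ with all $v_j\in R$. Call $v$ an \emph{entry} for $R$ if this holds in the reversed graph. By Lemma~\ref{lem:paths}(a), fewer than $b$ vertices are not exits, and fewer than $b$ are not entries. Let $u$ be an exit and $v\ne u$ an entry, both outside $R$. Their two sets of endpoints are joined by an edge. Hence there is a simple path from $u$ to $v$ with at most $2h$ inner vertices, all in $R$.

\paragraph{Setup.}
Let $B$ consist of the first $b$ vertices found by breadth-first search from $s$. Choose disjoint sets $R_0,R_1$ of $\lceil\delta n\rceil$ vertices each, outside $B$. Fewer than $b$ vertices lack an in-neighbour in $B$. So there is a vertex $u\notin B\cup R_0\cup R_1$ that has such an in-neighbour and is an exit for $R_1$. Let $P$ be a simple path from $s$ through $B$ to $u$.

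We may assume $|S_F|<n^2$. Let $A$ be the set of edges of $F$ that avoid $B\cup R_0\cup R_1\cup\{u\}$ and occur at most $n/\delta$ times in $S$. Then $|A|\ge|F|-4\delta n$. Put $W=S_A$. We claim that $\Psi(A,W)<1+\delta$. The theorem follows from this claim, since by Cauchy-Schwarz
\[
|A|^2\le\Psi(A,W)\,(|W|+\delta n|A|)\le(1+\delta)(|S_F|+\delta n^2),
\]
and so $|S_F|\ge|A|^2-2\delta n^2\ge|F|^2-6\delta n^2$.

\paragraph{Phases.}
Suppose that $\Psi(A,W)\ge1+\delta$. We extend $P$ in phases $i=1,2,\dots$, shrinking $A$ and $W$ as we go. Indices of $R_i$ are taken modulo $2$. At the start of phase $i$ the following invariants hold:
\begin{itemize}
\item $\Psi(A,W)\ge1+\delta$;
\item the edges of $A$ are vertex-disjoint from $P$;
\item the last vertex of $P$ is an exit for $R_i\setminus P$.
\end{itemize}

Apply Lemma~\ref{lem:step} to obtain $W=IW'$ and $Q_1,\dots,Q_\ell$. Remove from $Q_1$ the edges whose tail is not an entry for $R_i\setminus P$. Remove from $Q_\ell$ the edges whose head is not an exit for $R_{i+1}\setminus P$. Each set keeps at least $(2D+2)b$ edges.

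Define an auxiliary graph on $A$, with an edge from $e$ to $e'$ if $G$ has an edge from the head of $e$ to the tail of $e'$. It is $b$-joined, because $A$ is a matching. As $2^\ell\le n^{1/4}\le b$, Lemma~\ref{lem:paths}(b) gives distinct edges $e_j\in Q_j$ that, with their connecting edges, form a simple path in $G$. Append this segment to $P$ by a link through $R_i\setminus P$.

If $W'$ is empty, stop. Otherwise delete $e_1,\dots,e_\ell$ from $A$ and replace $W$ by $W'$. The invariants are preserved, by Lemma~\ref{lem:step}(ii) and because $R_{i+1}$ was not touched.

We must check that the reserves last. Over the whole process, the term of any one letter in $\Psi$ grows by at most $1/(\delta n)$, so the total growth is at most $1/\delta$. By Lemma~\ref{lem:step}(ii), there are at most $1/(\delta\gamma)+1$ phases. The links therefore use at most
\[
2h\Bigl(\frac{16n}{\delta^2\log n}+1\Bigr)=\frac{32n}{\delta^2\log D}+o(n)\le\frac{\delta n}2
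\]
vertices in total, as required.

When the process stops, the original word $W$ has been cut into factors, one for each phase. The edges chosen in phase $i$ are not contained in the $i$-th factor, so by induction the last of them can only be matched beyond that factor. Thus $S$ does not contain the simple path $P$, contradicting validity.\qed

\section{Randomized bounds}\label{sec:random}

A randomized algorithm with \emph{$L$ relaxations} is a distribution over sequences of at most $L$ edges. It has \emph{success probability} $p$ if, for every weighting without negative cycles, it finds all distances with probability at least $p$. In particular, each fixed simple path from $s$ must be contained with probability at least $p$. For a lower bound it therefore suffices to give a random path that every fixed short sequence contains with probability less than $p$.

\subsection{Graphs of arbitrary density}

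\begin{theorem}\label{thm:randsparse}
For all large $n$ and all $n\le m\le n(n-1)$, there is a graph with $n$ vertices and $m$ edges on which every algorithm with success probability at least $\frac12$ uses $\Omega(mn)$ relaxations.
\end{theorem}

\begin{proof}
Let $d=10^5$ and $N=\lfloor n/(4d(d+1)^2)\rfloor$. By Friedman's theorem~\cite{Friedman}, for large $N$ there is a $d$-regular undirected graph $H$ on $N$ vertices whose non-trivial eigenvalues have absolute value at most $d/100$. Fix a vertex $v_0$. A \emph{tour} is a closed walk $v_0,v_1,\dots,v_\ell$, with $\ell=dN$, that uses each edge once in each direction. By the BEST theorem~\cite{BEST}, a connected digraph with all in- and out-degrees $d$ has at least $((d-1)!)^N$ Euler circuits. So there are at least $(d/4)^\ell$ tours.

Form $G_1$ by replacing each vertex of $H$ with $d+1$ copies, and joining all copies of adjacent vertices in both directions. It has at most $n/4$ edges. A tour lifts to a simple path in $G_1$, by using the $i$-th copy of a vertex at the $i$-th visit. All these paths start at the same vertex.

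We claim that a sequence of at most $N^2/400$ edges of $G_1$ contains only an $o(1)$ fraction of these paths. Replace each edge by the vertex of $H$ corresponding to its head. Cut the resulting word into $N$ blocks of length at most $N/200$. If a lifted tour is contained, then $v_1,\dots,v_\ell$ occur in blocks with non-decreasing indices. There are at most $4^\ell$ choices for these indices.

For a fixed choice we use the standard spectral count of confined walks~\cite{HLW}. Let $M$ be the adjacency matrix of $H$, and let $\Pi,\Pi'$ be the coordinate projections onto two sets of at most $N/200$ vertices. Splitting off the top eigenspace of $M$ gives
\[
\|\Pi'M\Pi\|\le\frac d{200}+\frac d{100}\le\frac d{64}.
\]
So at most $N(d/64)^{\ell-1}$ walks fit the chosen blocks. The fraction of contained tours is at most $4^\ell N(d/64)^\ell/(d/4)^\ell=N4^{-\ell}$, which proves the claim.

The undirected graph underlying $G_1$ has maximum degree $\Delta=d(d+1)$. Sauer and Spencer~\cite{SS} proved that two graphs on $n'$ vertices with maximum degrees $\Delta_1,\Delta_2$ can be placed edge-disjointly if $2\Delta_1\Delta_2<n'$. Applying this repeatedly, we place $t=\lceil m/(4\Delta^2n)\rceil$ edge-disjoint copies of $G_1$ on the $n-1$ vertices other than $s$. Join $s$ to the start vertex of each copy. This uses at most $t(n/4+1)\le m$ edges; add arbitrary edges to reach $m$.

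Pick a copy and a tour uniformly at random. A sequence of length $L$ has more than $N^2/400$ entries in the chosen copy with probability at most $400L/(tN^2)$. So it contains the chosen path with probability at most $400L/(tN^2)+o(1)$. Success probability $\frac12$ thus requires $L=\Omega(tN^2)=\Omega(mn)$.
\end{proof}

\subsection{The complete graph}\label{sec:randcomplete}

Let
\[
J=\int_0^1x\sqrt{2-x}\,dx=\frac{16\sqrt2-14}{15},\qquad\text{so that}\qquad J^2=0.33081\ldots<\frac13 .
\]

\begin{theorem}\label{thm:randcomplete}
On the complete graph, every algorithm with success probability $1-o(1)$ uses at least $(\frac14-o(1))n^3$ relaxations. There is such an algorithm with $(J^2+o(1))n^3$ relaxations.
\end{theorem}

The lower bound is a short combination of the reduction of Hu and Kozma with the following result of Hunter.

\begin{lemma}[{\cite[Theorem 2 and the proof of Theorem 1]{Hunter}}]\label{lem:hunter}
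For every $\eps>0$ there is a $c>0$ such that, for large $k$, a word of length at most $(\frac12-\eps)k^2$ over $k$ letters contains at most $e^{-ck}k!$ permutations of these letters.
\end{lemma}

\paragraph{Lower bound.}
Choose at random one of the $2n-6$ matchings $F$ of size $k=\lfloor(n-2)/2\rfloor$ from \S\,\ref{sec:complete}. Order it at random, and extend it to a path from $s$. If $|S|\le(\frac14-\eps)n^3$, the expectation of $|S_F|$ is at most $(\frac12-2\eps+o(1))k^2$. By Markov's inequality, $|S_F|\le(\frac12-\eps)k^2$ with probability at least $\eps$. By Lemma~\ref{lem:hunter}, $S$ then misses the path with overall probability at least $\eps-o(1)$.

\paragraph{The algorithm.}
As in~\cite{BE} we order the vertices at random, but we do not sweep. Each vertex $v$ draws a \emph{rank} $x_v$ and a \emph{phase} $u_v$, independently and uniformly from $[0,1]$. Its \emph{period} is $P_v=(2-x_v)^{-1/2}\le1$. It \emph{fires} at the times $(u_v+i)P_v$ for $i=0,1,\dots$, up to time $T=Jn/2+n^{2/3}$. When $v$ fires, we relax all edges into $v$ from vertices of lower rank, and then all edges from $v$ to vertices of lower rank. The relaxation sequence lists the firings in order of time.

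With equal periods this scheme would give the constant $\frac13$ again. The gain comes from letting the high-ranked vertices, whose firings are expensive, fire less often.

We use McDiarmid's inequality~\cite{McDiarmid}. If changing any one of $N$ independent variables changes a function by at most $c$, then the function exceeds its mean by $t$ with probability at most $\exp(-2t^2/(Nc^2))$.

\paragraph{Length.}
The number of relaxations is at most
\[
2T\sum_{v\ne w}[x_w<x_v]\sqrt{2-x_v}+n^2,
\]
where the sum is over ordered pairs. The sum has mean $Jn(n-1)$, and one rank affects it by $O(n)$. So it is at most $Jn^2+n^{5/3}$, except with probability $e^{-\Omega(n^{1/3})}$. This gives $(J^2+o(1))n^3$ relaxations. In the exceptional case we truncate the sequence to this length.

\paragraph{Correctness.}
Fix the weights and a shortest path tree, and consider a path $v_0,\dots,v_k$ of the tree starting at $s$. Call $v_j$ \emph{active} if it has a neighbour of lower rank on this path. Each edge of the path is relaxed when its higher endpoint fires. If that endpoint is the higher one for both of its edges, a single firing relaxes them in the right order. It therefore suffices that the active vertices fire one after another, in the order of the path.

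Condition on the ranks, and wait for the active vertices in turn. The moment at which we start waiting for $v_j$ depends only on the phases of earlier vertices of the path. Given these phases, the wait is uniform in $[0,P_{v_j}]$. The total wait is thus distributed as
\[
\sum_{j=0}^k[v_j\text{ is active}]\,P_{v_j}U_j,
\]
where the $U_j$ are uniform in $[0,1]$ and independent of each other and of the ranks.

An inner vertex of rank $x$ is active with probability $1-(1-x)^2=x(2-x)$. The total wait therefore has mean at most
\[
1+\frac n2\int_0^1\frac{x(2-x)}{\sqrt{2-x}}\,dx=1+\frac{Jn}2 .
\]
Changing one rank or one $U_j$ changes the sum by at most $3$, so it exceeds $T$ with probability $e^{-\Omega(n^{1/3})}$. A union bound over the $n$ paths of the tree completes the proof of Theorem~\ref{thm:randcomplete}.\qed

\section{Conclusions}

The worst-case number of non-adaptive relaxations is $\Theta(mn)$ for all $m\ge n$, with or without randomization. For deterministic algorithms it is $(\frac12-o(1))mn$ whenever $m/n\to\infty$. On the complete graph, the optimum lies below $\frac12n^3$ by an amount between $\Omega(n^2)$ and $O(n^2\log^5n)$.

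We have not been able to remove the factor $\log^5n$. A proof of $c_n=n^2-O(n)$ would do so, and would give the optimum $\frac12n^3-\Theta(n^2)$. In our argument, three logarithms come from Lemma~\ref{lem:relay}, one from the tree of factors, and one from the induction on $n$. The best leading constant for a fixed average degree also remains open.

For randomized algorithms on the complete graph, we have shown that the optimal constant is less than $\frac13$, but we have not determined it. It lies between $\frac14$ and $J^2<0.3309$, and we do not claim that either bound is tight.

\paragraph{AI disclosure.} The results and the text of this paper were produced by an AI system. The proofs have not been machine-checked.

\end{document}
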